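# Elementary Proofs of Hyperbolicity for Secant Varieties of $M$-Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kummer and Sinn characterized the hyperbolic secant varieties of a real curve by vastly real linear systems, constructed such systems on $M$-curves, and proved that the secant hypersurface of an elliptic normal $M$-curve has a definite symmetric determinantal representation. We give short proofs of these three results in full generality. Hyperbolicity follows from a count of sign changes, and the determinantal representation is given by a closed formula.

## 1. Introduction

A real projective variety is hyperbolic if it has a finite linear projection onto a projective space under which only real points have real images. The basic examples are hypersurfaces defined by the determinant of a symmetric matrix pencil that contains a definite matrix. Kummer and Sinn [KS] found a large supply of hyperbolic varieties among the secant varieties of real curves.

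In this note we reprove their main result. It has three parts: a criterion for hyperbolicity [KS, Theorem 4.6], its realization on $M$-curves [KS, Theorem 4.12 and Corollary 4.14], and a determinantal representation in genus one [KS, Theorem 5.19]. No result of [KS] is used. Their separate theorem on hypersurfaces with a one-dimensional ruling is not discussed.

Section 3 treats the first two parts. If a vector $z$ lies in the span of a divisor $Z$, then $z-\bar z$ lies in the span of the real divisor $Z+\bar Z$. Working with this divisor, multiplicities included, makes it irrelevant how $Z$ meets $\bar Z$. The two lemmas on general secants in [KS] then give way to the remark that a real double zero can be split into a conjugate pair (Theorem 3.2).

On an $M$-curve, we replace the interlacing sections of [KS] by the sections whose integrals over a few disjoint arcs vanish (Theorem 3.3). One count of zeros gives the dimension of this system, its vast reality, the disjointness of the center of projection from the secant variety, and hyperbolicity. The criterion is not needed for this. Forcing sign changes by vanishing integrals is a classical device for orthogonal polynomials [Sz, §3.3]. Forcing a zero on each real component by parity is the method of [Hui] and [KS].

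Section 4 treats elliptic curves, where the saving is largest. The proof in [KS] runs Dixon's process on a symmetric product of the curve. It uses Hirzebruch–Riemann–Roch, Kodaira vanishing, resolutions of Pfaffian ideals, tangent cones and interlacers. Agostini, Kummer and Park [AKP, §1.4] have since obtained definite representations in every genus, by means of higher Szegő kernels, cohomology vanishing and a computation of signatures. We do not recover their more general theorem. In genus one, however, the matrix can be written down: it is the even part of a block Hankel matrix that has rank one on a double cover of the curve (Theorem 4.2).

Equations for secant varieties have long been obtained from matrices of small rank along the variety, see [LO]. Matrices of rank two along an elliptic normal curve occur in [GP] and [Fi]. Related spectrahedra, for the convex hull of the whole real locus, are constructed in [KZ]. What we add is an explicit real symmetric matrix of the right size whose definiteness is evident.

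## 2. Conventions and classical facts

### 2.1. Real curves

Curves are projective, reduced, geometrically irreducible and defined over $\mathbb R$. Points and divisors are complex unless called real. An *$M$-curve* is a smooth curve $X$ of genus $g$ whose real locus has $g+1$ components $S_0,\dots,S_g$.

Let $L$ be a real line bundle on an $M$-curve, and let $H^0(X,L)$ be its space of real sections. A *sign change* of a nonzero section is a real zero of odd order. The number of sign changes on $S_j$ is even if $L$ is topologically trivial over this circle, and odd otherwise. We call this the *parity* of $L$ on $S_j$. Following [KS], $L$ is *maximally odd* if it is odd on $S_1,\dots,S_g$.

On any curve, a space $V$ of real sections with $\dim V=2k+2$ is *vastly real* if each nonzero element has at most $2k$ distinct non-real zeros.

### 2.2. Secant varieties and hyperbolicity

Let $X\subset\mathbb P^n$ be a nondegenerate curve with $n\ge 2k+1$. The secant variety $\sigma_k(X)$ is the closure of the union of the spans of $k+1$ points of $X$. It is irreducible of dimension $2k+1$ [La]. We write $\Sigma\subset\mathbb C^{n+1}$ for its affine cone.

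For an effective divisor $D$ on the smooth locus of $X$, let $\langle D\rangle\subset\mathbb C^{n+1}$ be the common kernel of the linear forms that vanish on $D$, counting multiplicities. Then $\dim\langle D\rangle\le\deg D$, and a linear form vanishes on $\langle D\rangle$ exactly when it vanishes on $D$.

Let $V$ be a space of real linear forms of dimension $2k+2$, with zero set $E\subset\mathbb P^n$. A basis of $V$ defines a linear map $\pi\colon\mathbb C^{n+1}\to\mathbb C^{2k+2}$. The variety $\sigma_k(X)$ is *hyperbolic* with respect to $E$ if $E\cap\sigma_k(X)=\emptyset$ and the projection from $E$ sends non-real points of $\sigma_k(X)$ to non-real points. Given the first condition, the second says that
$$z\in\Sigma,\quad \pi(z)\in\mathbb R^{2k+2}\quad\Longrightarrow\quad z\in\mathbb R^{n+1}. \tag{1}$$
For a hypersurface $\{f=0\}$ and a point $E=[e]$, hyperbolicity means that $f(e)\neq0$ and that $\tau\mapsto f(x+\tau e)$ has only real roots for every real $x$.

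The following three facts are used only in Theorem 3.2.

**Facts 2.1.**

(a) A morphism with finite fibers from an irreducible complex affine variety of dimension $r$ to $\mathbb C^r$ is open in the Euclidean topology [Mu, (3.10)].

(b) A general hyperplane meets an irreducible nondegenerate curve in $\mathbb P^n$, possibly singular, in points any $n$ of which are linearly independent [ACGH, Chapter III, §1].

(c) A hypersurface that is hyperbolic with respect to a point is hyperbolic with respect to all nearby real points [Gå].

## 3. Hyperbolicity of secant varieties

We begin with the criterion, in the notation of Section 2.2. The curve may be singular.

**Lemma 3.1.** *Let $Z=[v_0]+\dots+[v_k]$ be a sum of smooth points of $X$ such that the vectors $\pi(v_j)$ are linearly independent. If a nonzero $s\in V$ vanishes on $Z+\bar Z$, then $V$ is not vastly real.*

*Proof.* Take $v_j$ real whenever $[v_j]$ is real. By independence, there is $t\in V$ that vanishes at no $v_j$ and has prescribed signs at the real $v_j$.

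At a real point of $Z$, the function $s/t$ has a zero of some order $m\geq2$. Choose the sign of $t$ there so that $s/t=\xi^m$ in a real analytic local coordinate $\xi$. For small $\varepsilon>0$, the equation $s/t=-\varepsilon$ then has at least two non-real solutions near this point.

Near a non-real point of $Z+\bar Z$ at which $s$ has order $m$, the same equation has $m$ distinct solutions, all non-real. So $s+\varepsilon t$ has at least $\deg(Z+\bar Z)=2k+2$ distinct non-real zeros. ∎

**Theorem 3.2** (Kummer–Sinn)**.** *Let $X\subset\mathbb P^n$ be a nondegenerate curve with $\sigma_k(X)\ne\mathbb P^n$, and suppose that $E\cap\sigma_k(X)=\emptyset$. Then $V$ is vastly real if and only if $\sigma_k(X)$ is hyperbolic with respect to $E$.*

*Proof.* Suppose that (1) fails. Since $\Sigma\cap\ker\pi=0$, the map $\pi|_\Sigma$ is finite, and it is open by Facts 2.1(a). Hence the real vectors with a non-real preimage in $\Sigma$ form a nonempty open subset of $\mathbb R^{2k+2}$. This set is Zariski dense in $\mathbb C^{2k+2}$, so it is not contained in the image of a proper subvariety of $\Sigma$. We can therefore choose a counterexample $z$ to (1) in $\langle Z\rangle$, where $Z$ is a sum of $k+1$ linearly independent smooth points.

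These points remain independent under $\pi$, because $\langle Z\rangle\subset\Sigma$. The space $\langle Z+\bar Z\rangle$ has dimension at most $2k+2$ and contains the nonzero vector $z-\bar z\in\ker\pi$. Its image is thus a proper, conjugation invariant subspace of $\mathbb C^{2k+2}$. So some nonzero $s\in V$ vanishes on $Z+\bar Z$, and $V$ is not vastly real by Lemma 3.1.

Conversely, let $\sigma_k(X)$ be hyperbolic. For $k=0$ the claim is the definition, so let $k\ge1$. If $n>2k+2$, project from a real hyperplane of $E$. This map is injective on $X$, since $E$ meets no secant line, so non-real points of $X$ stay non-real. It maps $\sigma_k(X)$ onto the secant variety of the image curve and preserves (1). We may therefore assume that $n=2k+2$, that $\sigma_k(X)=\{f=0\}$, and that $E=[e]$.

Suppose that a real hyperplane through $[e]$ contains more than $2k$ non-real points of $X$. Then every nearby real hyperplane $H$ contains $k+1$ conjugate pairs $[v_j],[\bar v_j]$ of points of $X$. By Facts 2.1(b), we can choose $H$ so that these points span it. By Facts 2.1(c), $H$ contains a real point $[e']$ with respect to which $f$ is hyperbolic.

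The vector $e'$ is a real combination of the vectors $\operatorname{Re}v_j$ and $\operatorname{Im}v_j$. Hence $e'=\operatorname{Im}z$ for some $z=\sum c_jv_j\in\Sigma$. Then $\tau\mapsto f(\operatorname{Re}z+\tau e')$ has the root $\sqrt{-1}$, a contradiction. ∎

We turn to $M$-curves. The model for the next proof is that a nonzero real polynomial with mean zero on each of $m$ disjoint intervals changes sign at least $m$ times. On a circle, parity can force one more sign change.

**Theorem 3.3.** *Let $L$ be a real line bundle of degree $d$ on an $M$-curve $X$, and let $k\geq 0$. Let $d_0,\dots,d_g$ be positive integers with sum $d-2k$ such that $d_j$ has the parity of $L$ on $S_j$. Then there is a subspace $V\subset H^0(X,L)$ of dimension $2k+2$ with the following properties.*

1. *Every nonzero $s\in V$ has at least $d_j$ sign changes on $S_j$. In particular, $V$ is vastly real.*
2. *If $|L|$ embeds $X$, then $\sigma_k(X)$ is hyperbolic with respect to the zero set $E$ of $V$.*

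*Proof.* Choose $d_j-1$ disjoint closed arcs on $S_j$. Parametrize each arc $I$ and trivialize $L$ over it, so that sections become real functions on $I$. Put
$$V=\Big\{s\in H^0(X,L):\ \int_I s=0\ \text{ for every chosen arc } I\Big\}.$$
There are $d-2k-g-1$ arcs, so Riemann's inequality gives $\dim V\ge 2k+2$.

A nonzero $s\in V$ changes sign inside every arc. It has at least $d_j-1$ sign changes on $S_j$, and by parity at least $d_j$. In total it has at least $d-2k$.

Let $Z$ be any effective divisor of degree $k+1$. We claim that no nonzero $s\in V$ vanishes on $Z+\bar Z$. Otherwise $\operatorname{div}(s)=Z+\bar Z+R$ with $R$ effective of degree $d-2k-2$. But $Z+\bar Z$ has even multiplicity at each real point, so $R$ contains all the sign changes of $s$, and there are too many of them.

Regard $\langle Z+\bar Z\rangle$ as a subspace of the dual of $H^0(X,L)\otimes\mathbb C$, which makes sense even if $L$ is not very ample. This subspace is conjugation invariant, so the claim says that the map $\pi$ given by a basis of $V$ sends it onto $\mathbb C^{\dim V}$. Since $\dim\langle Z+\bar Z\rangle\le 2k+2\le\dim V$, both dimensions equal $2k+2$, and
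$$\pi\ \text{ is injective on }\ \langle Z+\bar Z\rangle. \tag{2}$$
In particular, the first part is proved.

For the second part, we have just seen that $Z+\bar Z$ imposes independent conditions on linear forms. Hence so does $Z$. The spaces $\langle Z\rangle$ therefore form a vector bundle of rank $k+1$ over the projective variety $X^{(k+1)}$ of all $Z$. Their union is closed, and so it equals $\Sigma$.

Now let $0\ne z\in\langle Z\rangle$. By (2) we have $\pi(z)\neq0$, so $E\cap\sigma_k(X)=\emptyset$. If $\pi(z)$ is real, then $\pi(z-\bar z)=0$, and (2) gives $z=\bar z$. ∎

**Corollary 3.4** (Kummer–Sinn)**.** *Let $L$ be a maximally odd line bundle of degree $d$ on an $M$-curve $X$. If $d\ge 2k+g+1$, then $|L|$ contains a vastly real linear system of projective dimension $2k+1$. If $|L|$ embeds $X$ in $\mathbb P^n$ with $n\ge2k+1$, then $\sigma_k(X)$ is hyperbolic.*

*Proof.* Apply Theorem 3.3 to $(d-2k-g,1,\dots,1)$. In the second statement the degree bound holds automatically. Indeed, some nonzero section vanishes at $n$ given points of $S_0$. It also has a zero on each of $S_1,\dots,S_g$, so $d\ge n+g$. ∎

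**Remark 3.5.** Every tuple of positive integers $(d_0,\dots,d_g)$ occurs in Theorem 3.3, on every $M$-curve and for every $k$. One takes the line bundle of a divisor with $d_j$ points on $S_j$ and $k$ conjugate pairs. This is the statement asked for in [KS, Remark 4.13], where the cases $k=0,1$ are credited to [KSh] and [MO]. Vastly real systems are studied further in [AKP], and we claim no priority for this extension.

## 4. Secant hypersurfaces of elliptic curves

Let $C\subset\mathbb P^{2k+2}$ be an elliptic normal $M$-curve, that is, an $M$-curve of genus one embedded by a complete linear system of degree $N=2k+3$. Let $f$ be a real generator of the ideal of the hypersurface $\sigma_k(C)$. We look for a definite symmetric $N\times N$ matrix of linear forms that has rank at most two along $C$.

It is classical that $\deg f=N$. We need only the following part of this statement, and include the standard argument.

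**Lemma 4.1.** *The degree of $f$ is a multiple of $N$.*

*Proof.* Let $\zeta$ be a primitive $N$-th root of unity. In suitable complex coordinates $z_j$, $j\in\mathbb Z/N$, the curve $C$ is invariant under the substitutions $z_j\mapsto z_{j+1}$ and $z_j\mapsto\zeta^jz_j$ [Hu, Chapter I]. Each of them multiplies $f$ by a constant, so their commutator fixes $f$. This commutator is scalar multiplication by $\zeta^{\pm1}$. Hence $\zeta^{\deg f}=1$. ∎

Next we fix real coordinates. There are $N^2$ points $O\in C$ for which $N\cdot O$ is a hyperplane section. Since $N^2$ is odd, one of them is real, and we take it as the origin of a Weierstrass model. The cubic in this model has three real roots, because $C(\mathbb R)$ has two components. After a real affine change of $x$ and a scaling of $y$, the equation reads
$$y^2=x(1-x)(x-\lambda),\qquad 0<\lambda<1.$$
The functions $1,x,\dots,x^{k+1},y,xy,\dots,x^ky$ form a basis of $H^0(C,\mathcal O(N\cdot O))$. So we may assume that $C$ is embedded by
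$$x_i=x^i\quad(0\le i\le k+1),\qquad y_j=x^jy\quad(0\le j\le k).$$
The substitution $x=u^2$, $y=uw$ covers the affine part of $C$ by the curve
$$\widetilde C:\quad w^2=(1-u^2)(u^2-\lambda).$$

**Theorem 4.2** (Kummer–Sinn)**.** *There is a real symmetric $N\times N$ matrix $A$ of linear forms such that $f=\det A$ and $A(e)$ is positive definite for some $e\in\mathbb R^N$.*

*Proof.* Put $a=(1,u,\dots,u^{k+1})^T$ and $b=(1,u,\dots,u^k)^T$, and consider the symmetric $N\times N$ matrix
$$G(u,w)=\begin{pmatrix}(1-u)\,aa^T& w\,ab^T\\ w\,ba^T&(1+u)(u^2-\lambda)\,bb^T\end{pmatrix}.$$
Its entries are combinations of the monomials $u^m$ with $m\le 2k+3$ and $u^mw$ with $m\le 2k+1$. Those of even total degree are exactly the coordinates of
$$\nu(u,w)=(1,u^2,\dots,u^{2k+2},\ uw,u^3w,\dots,u^{2k+1}w).$$
Delete the monomials of odd degree from $G$, and replace $u^{2i}$ by $x_i$ and $u^{2j+1}w$ by $y_j$. The result is a real symmetric matrix $A$ of linear forms with
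$$A(\nu(u,w))=\tfrac12\big(G(u,w)+G(-u,-w)\big)\qquad\text{for all }(u,w)\in\mathbb C^2. \tag{3}$$

*Definiteness.* Choose distinct $u_0,\dots,u_k$ in the interval $(\sqrt\lambda,1)$ and put $e=\sum_j\nu(u_j,0)$. The weights $1-u$ and $(1+u)(u^2-\lambda)$ are positive at the $2k+2$ nodes $\pm u_j$. By (3), the matrix $A(e)$ is block diagonal. Its blocks are positive combinations of the values of $aa^T$ and of $bb^T$, respectively, at these nodes. No nonzero polynomial of degree at most $k+1$ vanishes at all the nodes, so both blocks are positive definite.

*Determinant.* We have
$$G=\begin{pmatrix}a&0\\0&b\end{pmatrix}\begin{pmatrix}1-u&w\\w&(1+u)(u^2-\lambda)\end{pmatrix}\begin{pmatrix}a&0\\0&b\end{pmatrix}^{T}.$$
The determinant of the middle factor is the equation of $\widetilde C$, so $G$ has rank at most one on $\widetilde C$. This curve is invariant under $(u,w)\mapsto(-u,-w)$, and $\nu$ maps it onto the affine part of $C$. By (3), $A$ has rank at most two on $C$.

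It follows that $A$ has rank at most $2k+2<N$ on the span of any $k+1$ points of $C$. So $f$ divides $\det A$, which is a nonzero form of degree $N$. By Lemma 4.1, $\det A=cf$ with $c\in\mathbb R\setminus\{0\}$. Since $N$ is odd, we can divide $A$ by the real $N$-th root of $c$. The new matrix has determinant $f$ and is positive definite at $e$ or at $-e$. ∎

The cokernel of $A$ is a symmetric Ulrich sheaf of rank one on $\sigma_k(C)$, see [Be].

**Example 4.3.** For $k=1$, the secant variety of the elliptic quintic $(1:x:x^2:y:xy)$ in $\mathbb P^4$ is defined by the determinant of
$$A=\begin{pmatrix}
x_0&-x_1&x_1&0&y_0\\
-x_1&x_1&-x_2&y_0&0\\
x_1&-x_2&x_2&0&y_1\\
0&y_0&0&x_1-\lambda x_0&x_2-\lambda x_1\\
y_0&0&y_1&x_2-\lambda x_1&x_2-\lambda x_1
\end{pmatrix}.$$
At a general point of the curve, the rows $r_1,\dots,r_5$ satisfy
$$r_3=xr_1,\qquad r_4=\frac{y}{x(1-x)}\,(xr_1+r_2),\qquad r_5=\frac{y}{1-x}\,(r_1+r_2),$$
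which confirms that the rank there is two.

## 5. Questions

The two constructions suggest the following problems.

1. Do the representations of [AKP] have a description as explicit as (3) in higher genus, for instance for hyperelliptic $M$-curves?
2. Consider the vastly real systems on an embedded $M$-curve whose centers are disjoint from $\sigma_k(X)$. Can each of them be deformed, within this class, into a system defined by arcs as in Theorem 3.3?
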